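\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\renewcommand{\phi}{\varphi}
\newcommand{\pd}{\partial}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hyp}[3]{{}_{2}F_{1}\biggl[\genfrac..{0pt}{}{#1}{#2};#3\biggr]}

\begin{document}
\title{The Dunkl oscillator in the plane: representations of the symmetry algebra on trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the description, due to Genest, Ismail, Vinet and Zhedanov, of the representations of the Schwinger-Dunkl algebra $sd(2)$ in the Cartesian basis, the circular basis and the eigenbasis of the symmetry $J_2$. When the creation operators are realized by multiplication, the circular basis becomes the Fourier basis and $J_2$ is diagonalized by Jacobi polynomials in $X=2\cos2\phi$. The Heun polynomials of the problem are these Jacobi polynomials in the variable $e^{-2i\phi}$, and the para-Krawtchouk polynomials are their Fourier coefficients. The block tridiagonal matrix of $J_3$ follows from the Jacobi recurrence relation and the identity $4J_3=\E X-[J_2^2,X]$, where $\E$ is the energy. Even and odd dimensions are treated together.
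\end{abstract}

\section{Introduction}
The degeneracies of the Dunkl oscillator in the plane are explained by the Schwinger-Dunkl algebra \cite{I}. The corresponding representations were worked out in \cite{II}, where the Heun, para-Krawtchouk and little $-1$ Jacobi polynomials were found to occur. The purpose of this paper is to prove these results more simply, by tracing them to the ordinary Jacobi polynomials.

\subsection{The Dunkl oscillator model}
Let $\mu_x,\mu_y>-1/2$. Denote by $R_x$ the reflection $x\mapsto-x$ and by $\D_x=\pd_x+\mu_xx^{-1}(1-R_x)$ the Dunkl derivative, and likewise for $y$. The model consists of two commuting parabosonic oscillators $A^x_\pm=(x\mp\D_x)/\sqrt2$ and $A^y_\pm=(y\mp\D_y)/\sqrt2$, with
\begin{equation}\label{para}
[A^x_-,A^x_+]=1+2\mu_xR_x,\qquad \{A^x_\pm,R_x\}=0,\qquad R_x^2=1,
\end{equation}
and the same relations for $y$. The Hamiltonian is $\mathcal H=\mathcal H_x+\mathcal H_y$, where $\mathcal H_x=\frac12\{A^x_+,A^x_-\}$. The vacuum $\ket0$ is annihilated by $A_-^x,A_-^y$ and fixed by $R_x,R_y$. The \emph{Cartesian} and \emph{circular} basis vectors are
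\[
\ket{n_x,n_y}=(A^x_+)^{n_x}(A^y_+)^{n_y}\ket0,\qquad
\ket{n_L,n_R}=\Big(\frac{A^x_+-iA^y_+}{\sqrt2}\Big)^{n_L}\Big(\frac{A^x_++iA^y_+}{\sqrt2}\Big)^{n_R}\ket0 .
\]
We write $V_N$ for the span of the $\ket{n_x,n_y}$ with $n_x+n_y=N$.

\subsection{The Schwinger-Dunkl algebra $sd(2)$}
The symmetries
\[
J_1=\tfrac12(A^x_+A^y_-+A^x_-A^y_+),\qquad J_2=\tfrac1{2i}(A^x_+A^y_--A^x_-A^y_+),\qquad J_3=\tfrac12(\mathcal H_x-\mathcal H_y)
\]
obey the defining relations of $sd(2)$ \cite{I}. These state that $\mathcal H$ is central, that the involutions $R_x,R_y$ commute with $J_3$ and anticommute with $J_1,J_2$, and that
\begin{equation}\label{sd2}
\begin{gathered}
{}[J_2,J_3]=iJ_1,\qquad [J_3,J_1]=iJ_2,\\
[J_1,J_2]=i\big(J_3(1+\mu_xR_x+\mu_yR_y)-\mathcal H(\mu_xR_x-\mu_yR_y)/2\big).
\end{gathered}
\end{equation}

\subsection{The main result}
We fix $N\geqslant0$ and set
\[
\zeta=\mu_x+\mu_y,\quad \xi=\mu_x-\mu_y,\quad \E=N+\zeta+1,\quad \epsilon=(-1)^N,\quad \eta=\mu_y+\epsilon\mu_x,\quad\bar\eta=\mu_y-\epsilon\mu_x .
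\]
A \emph{level} is an integer $n\geqslant0$ of the same parity as $N$. For each level, let
\begin{equation}\label{kappa}
\kappa_n^\pm=n+\zeta\mp\eta,\qquad \lambda_n=\tfrac12\sqrt{\kappa_n^+\kappa_n^-}=\tfrac12\sqrt{(n+\zeta)^2-\eta^2}.
\end{equation}
The pair $(\kappa_n^+,\kappa_n^-)$ is $(n,n+2\zeta)$ for even $n$ and $(n+2\mu_x,n+2\mu_y)$ for odd $n$. Both entries are positive when $n\geqslant1$, and $\lambda_0=0$. The results of \cite{II} can be collected in one statement.

\begin{theorem}
For all $\mu_x,\mu_y>-1/2$, the following hold.
\begin{enumerate}
\item[(i)] $V_N$ is an irreducible $sd(2)$-module. In the Cartesian basis, $J_3$ is diagonal and $J_2$ is tridiagonal, see \eqref{cart}.
\item[(ii)] In the circular basis, $J_3$ is tridiagonal and $J_2$ is block upper-triangular, see \eqref{J3circ} and \eqref{J2circ}. The eigenvalues of $J_2$ are $\pm\lambda_n$ for the levels $n\leqslant N$. The transition matrix \eqref{kraw} between the two bases consists of Krawtchouk polynomials.
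\item[(iii)] The eigenvectors of $J_2$ are generated by Heun polynomials, see \eqref{G} and \eqref{heun}. Their circular components are expressed through para-Krawtchouk polynomials by \eqref{aj}--\eqref{odd}.
\item[(iv)] When $\mu_x=\mu_y$, the generating functions are the Jacobi polynomials \eqref{isoeven} for even $N$ and the little $-1$ Jacobi polynomials \eqref{isoodd} for odd $N$.
\item[(v)] In the eigenbasis of $J_2$, the operator $J_3$ is block tridiagonal with the entries \eqref{J3Psi}. Given $J_2,R_x,R_y$ and $\mathcal H$, the relations of $sd(2)$ force this shape. They also force the entries, up to a rescaling of the basis, unless $N$ is odd and $\zeta=0$.
\end{enumerate}
All blocks are $2\times2$, except that the level $0$ carries a single basis vector.
\end{theorem}

In the excepted case of (v) the entries \eqref{J3Psi} remain correct, but the relations have a second solution.

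\subsection{Earlier work}
In \cite{II}, the circular matrices are computed from commutator identities for the annihilation operators. An auxiliary operator $\mathcal Q$ is then diagonalized through coupled recurrences, separately for each parity of $N$, and its eigenvectors are converted into those of $J_2$ with the help of \cite{I}. The entries in (v) come from a further calculation whose details are not printed. None of these steps is needed below. We know of no other proof of the theorem.

Our tools are known. The polynomial model of the parabosonic oscillator can be found in \cite{Ros}, and a related realization was applied to the coupling of two oscillators in \cite{BV}. The Jacobi eigenfunctions of $J_2$ are the planar Dunkl harmonics \cite{DX,I}; we rederive them by the usual argument combining triangularity with orthogonality. A closely related operator is studied on Laurent polynomials in \cite{CMV}, where the Jacobi equation is written in the circle variable. Reductions of Heun's equation to the hypergeometric one are surveyed in \cite{VF}. The identity \eqref{key} is a version with reflections of the tridiagonalization of Ismail and Koelink \cite{IK}, in the first-order case of \cite[Section 6]{Tri}. What is added here is the use of one model in which the circular basis is the Fourier basis and $J_3$ is of first order, so that these tools yield the whole theorem. Apart from \eqref{sd2} and definitions, the proof quotes only the orthogonality and recurrence relations of the Jacobi polynomials and the generating function of the Krawtchouk polynomials.

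\subsection{Outline}
Sections 2 and 3 set up the model and prove (i) and (ii). In Section 4, the operator $J_2$ is diagonalized and (iii) and (iv) are obtained. Section 5 establishes (v). A brief conclusion follows.

\section{The Cartesian basis}
The relations \eqref{para} and the vacuum conditions determine the action of all the operators on the vectors $\ket{n_x,n_y}$. They are satisfied on $\mathbb C[x,y]$ by
\[
A^x_+=x,\qquad A^x_-=\D_x,\qquad A^y_+=y,\qquad A^y_-=\D_y,\qquad\ket0=1 .
\]
We may therefore work in this realization, where $x,y$ are no longer the position coordinates. Then $\ket{n_x,n_y}=x^{n_x}y^{n_y}$, and $V_N$ is the space of homogeneous polynomials of degree $N$. Since $\frac12\{x,\D_x\}=x\pd_x+\mu_x+\frac12$, one has on $V_N$
\begin{equation}\label{model}
\mathcal H=\E,\qquad J_2=\tfrac1{2i}(x\D_y-y\D_x),\qquad J_3=\tfrac12(x\pd_x-y\pd_y+\xi).
\end{equation}
Put $v_j=x^jy^{N-j}$ and $[j]_\mu=j+\mu(1-(-1)^j)$, so that $\D_xx^j=[j]_{\mu_x}x^{j-1}$. Then
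\begin{equation}\label{cart}
J_2v_j=\tfrac1{2i}\big([N-j]_{\mu_y}v_{j+1}-[j]_{\mu_x}v_{j-1}\big),\qquad J_3v_j=\big(j+\tfrac12(\xi-N)\big)v_j .
\end{equation}
As $J_3$ has simple spectrum, every submodule is spanned by some of the $v_j$. As $[j]_\mu>0$ for $j\geqslant1$, a non-zero submodule contains all of them. This proves (i).

\section{The circular basis}
A homogeneous polynomial is determined by its values on the circle $x=\sqrt2\cos\phi$, $y=\sqrt2\sin\phi$. There $(x\pm iy)/\sqrt2=e^{\pm i\phi}$, and hence
\[
\ket{n_L,n_R}=e_{n_R-n_L},\qquad e_m=e^{im\phi}.
\]
The circular basis of $V_N$ is thus the Fourier basis $e_N,e_{N-2},\dots,e_{-N}$. The reflections act by $R_ye_m=e_{-m}$ and $R_x=\epsilon R_y$. With
\[
z=e^{-2i\phi},\qquad X=z+z^{-1}=2\cos2\phi,
\]
the operators \eqref{model} become
\begin{align}
L:=2iJ_2&=\pd_\phi+\mu_y\cot\phi\,(1-R_y)-\mu_x\tan\phi\,(1-R_x),\label{L}\\
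4J_3&=NX-2\sin2\phi\,\pd_\phi+2\xi.\label{J3}
\end{align}
The operator \eqref{L} does not depend on $N$. It acts on all trigonometric polynomials.

\subsection{The matrix of $J_3$ and the transition matrix}
From \eqref{J3} one reads off
\begin{equation}\label{J3circ}
4J_3e_m=(N-m)e_{m+2}+2\xi e_m+(N+m)e_{m-2}.
\end{equation}
The Krawtchouk polynomials are generated by $(1-z)^{r}(1+z)^{N-r}=\sum_l\binom NlK_l(r;\frac12,N)z^l$ \cite[Section 9.11]{KLS}. Since $x=e_1(1+z)/\sqrt2$ and $y=-ie_1(1-z)/\sqrt2$, it follows that
\begin{equation}\label{kraw}
v_j=\frac{(-i)^{N-j}}{2^{N/2}}\sum_{l=0}^N\binom NlK_l(N-j;\tfrac12,N)\,e_{N-2l}.
\end{equation}

\subsection{The matrix of $J_2$ and its spectrum}
We have
\begin{equation}\label{trig}
\cot\phi=i\,\frac{1+z}{1-z},\qquad-\tan\phi=i\,\frac{1-z}{1+z}.
\end{equation}
For $n\geqslant1$, we also have $(1-R_y)e_n=(1-z^n)e_n$ and $(1-R_x)e_n=(1-(-z)^n)e_n$. Insert these in \eqref{L} and use $\frac{1+w}{1-w}(1-w^n)=1+2w+\dots+2w^{n-1}+w^n$ with $w=\pm z$. The result is
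\begin{equation}\label{J2circ}
J_2e_n=\frac{n+\zeta}2\,e_n+\sum_{j=1}^{n-1}\big(\mu_y+(-1)^j\mu_x\big)e_{n-2j}+\frac\eta2\,e_{-n},\qquad J_2e_{-n}=-R_yJ_2e_n,
\end{equation}
together with $J_2e_0=0$. When the basis is arranged in pairs $(e_n,e_{-n})$ of increasing level, $J_2$ is therefore block upper-triangular. Its diagonal blocks are given by
\begin{equation}\label{lead}
J_2(e_n\pm e_{-n})=\tfrac12\kappa_n^\pm(e_n\mp e_{-n})+\text{terms of lower degree},
\end{equation}
and have the eigenvalues $\pm\lambda_n$. This proves (ii).

\section{Diagonalization of $J_2$}
\subsection{Eigenvectors of $J_2$ and Jacobi polynomials}
For $s,t\in\{0,1\}$, say that a trigonometric polynomial $f$ has \emph{type} $(s,t)$ if $R_xf=(-1)^sf$ and $R_yf=(-1)^tf$. Such an $f$ is $\cos^s\phi\,\sin^t\phi$ times a polynomial in $X$. The operator $J_2$ sends it to a function of the opposite type $(1-s,1-t)$ without raising the degree. Define
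\[
\langle f,g\rangle=\int_0^{\pi/2}fg\,W\,d\phi,\qquad W=\cos^{2\mu_x}\phi\,\sin^{2\mu_y}\phi .
\]
If $f$ and $g$ have opposite types, \eqref{L} gives $W(g\,Lf+f\,Lg)=\pd_\phi(Wfg)$. Moreover, $Wfg$ vanishes at both endpoints, because $fg$ is divisible by $\cos\phi\sin\phi$ and $\mu_x,\mu_y>-1/2$. Hence
\begin{equation}\label{skew}
\langle J_2f,g\rangle=-\langle f,J_2g\rangle .
\end{equation}

Let $p_k(X;\mu_x,\mu_y)$ be the monic polynomial in $X$ proportional to the Jacobi polynomial $P_k^{(\mu_y-1/2,\,\mu_x-1/2)}(X/2)$. The Jacobi orthogonality relation \cite[Section 9.8]{KLS} says that the $p_k$ are orthogonal for $\langle\,,\rangle$. For $n=2k+s+t$ and the sign $\pm=(-1)^t$, set
\begin{equation}\label{Y}
Y_n^\pm=(2\cos\phi)^s(2i\sin\phi)^t\,p_k(X;\mu_x+s,\mu_y+t).
\end{equation}
Thus $Y_0^+=1$, and we put $Y_0^-=0$. For $n\geqslant1$, the function $Y_n^\pm$ equals $e_n\pm e_{-n}$ up to terms of lower degree. It is orthogonal to every function of its own type and of lower degree.

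By \eqref{lead}, the difference $J_2Y_n^\pm-\frac12\kappa_n^\pm Y_n^\mp$ has degree less than $n$. By \eqref{skew}, it is orthogonal to every function of its type and of degree less than $n$, in particular to its own complex conjugate. So it vanishes:
\begin{equation}\label{J2Y}
J_2Y_n^\pm=\tfrac12\kappa_n^\pm\,Y_n^\mp .
\end{equation}
Put $\rho_n=\sqrt{\kappa_n^+/\kappa_n^-}$ for $n\geqslant1$ and $\rho_0=0$. The eigenvectors of $J_2$ are then
\begin{equation}\label{Psi}
\Psi_n^\pm=Y_n^+\pm\rho_nY_n^-,\qquad J_2\Psi_n^\pm=\pm\lambda_n\Psi_n^\pm,\qquad R_y\Psi_n^\pm=\Psi_n^\mp .
\end{equation}
Those with $n\leqslant N$ form a basis of $V_N$, where $\Psi_0^+=\Psi_0^-=1$ is counted once.

\subsection{Generating functions and Heun polynomials}
Write $Y_n^\pm=e_n\,G_n^\pm(z)$. Since $e_nz^j=e_{n-2j}$, the polynomial $G_n^+\pm\rho_nG_n^-$ is the generating function of the circular components of $\Psi_n^\pm$. By \eqref{Y},
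\begin{equation}\label{G}
G_n^\pm(z)=(1+z)^s(1-z)^tF_k(z;\mu_x+s,\mu_y+t),\qquad F_k(z;\mu_x,\mu_y)=z^kp_k(z+z^{-1};\mu_x,\mu_y).
\end{equation}
It therefore suffices to study $F_k=\sum_{j=0}^{2k}a_jz^j$. Its definition shows that $a_0=1$ and $a_{2k-j}=a_j$.

The function $Y=Y_{2k}^+=z^{-k}F_k$ satisfies $J_2^2Y=k(k+\zeta)Y$ by \eqref{J2Y}, that is,
\[
\pd_\phi^2Y+2(\mu_y\cot\phi-\mu_x\tan\phi)\,\pd_\phi Y+4k(k+\zeta)Y=0 .
\]
Substitute \eqref{trig} and $\pd_\phi=-2i\theta$, where $\theta=z\pd_z$, and multiply by $z^k(1-z^2)/4$. This gives
\begin{equation}\label{ode}
\big[\theta(2k+\zeta-\theta)+2\xi z(k-\theta)-z^2(2k-\theta)(\zeta+\theta)\big]F_k=0,
\end{equation}
or, in expanded form,
\begin{equation}\label{heun}
F_k''+\Big(\frac{1-2k-\zeta}z+\frac{2\mu_y}{z-1}+\frac{2\mu_x}{z+1}\Big)F_k'+\frac{2k(\xi-\zeta z)}{z(z^2-1)}F_k=0 .
\end{equation}
This is Heun's equation \cite[Section 31.2]{DLMF}, and $F_k$ is the Heun polynomial
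\[
F_k=H\ell(-1,-2k\xi;-2k,\zeta,1-2k-\zeta,2\mu_y;z).
\]
(For integer $\zeta$, where the symbol $H\ell$ is ambiguous, it stands for the solution defined in \eqref{G}.)

\subsection{Expansion in para-Krawtchouk polynomials}
The coefficient of $z^{j+1}$ in \eqref{ode} is
\begin{equation}\label{rec}
(j+1)(2k+\zeta-j-1)\,a_{j+1}+2\xi(k-j)\,a_j-(2k+1-j)(\zeta+j-1)\,a_{j-1}=0 .
\end{equation}
Define $\Pi_0,\dots,\Pi_k$ by
\begin{equation}\label{aj}
a_j=a_{2k-j}=\binom kj\frac{(-2)^j}{(2k+\zeta-j)_j}\,\Pi_j(\xi),\qquad0\leqslant j\leqslant k,
\end{equation}
where $(c)_j=c(c+1)\cdots(c+j-1)$. The denominators are positive because $\zeta>-1$. For $0\leqslant j<k$, the relation \eqref{rec} becomes
\[
\Pi_{j+1}+U_j\Pi_{j-1}=\xi\,\Pi_j,\qquad U_j=\frac{j(M+1-j)\big((M+1-2j)^2-\gamma^2\big)}{4(M-2j)(M-2j+2)},
\]
with $\Pi_0=1$, $M=2k$ and $\gamma=2k+2\zeta-1$. This is the defining recurrence of the monic para-Krawtchouk polynomials \cite[Section 3]{PK} in the centred variable. As in \cite{II}, it is used outside the range of parameters in which they are orthogonal, and the pole at $j=k$ is never reached. In terms of the complementary Bannai-Ito polynomials, $\Pi_j(\xi)=2^jI_j(\xi/2;\zeta/2-1,0,k+\zeta/2,0)$ \cite[Section 4]{PK}.

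For $n=2k\geqslant2$, the relation \eqref{J2Y} gives $\rho_nY_n^-=\lambda_n^{-1}J_2Y_n^+=(2i\lambda_n)^{-1}\pd_\phi Y_n^+$. Hence
\begin{equation}\label{even}
\Psi_{2k}^\pm=\sum_{j=0}^{2k}\Big(1\pm\frac{k-j}{\sqrt{k(k+\zeta)}}\Big)a_j\,e_{2k-2j}.
\end{equation}
For $n=2k+1$, let $a_j'$ and $a_j''$ denote \eqref{aj} with $(\zeta,\xi)$ replaced by $(\zeta+1,\xi+1)$ and $(\zeta+1,\xi-1)$ respectively. Both are zero outside $0\leqslant j\leqslant2k$. Then \eqref{G} gives
\begin{equation}\label{odd}
\Psi_{2k+1}^\pm=\sum_{j=0}^{2k+1}\big(a_j'+a_{j-1}'\pm\rho_{2k+1}(a_j''-a_{j-1}'')\big)\,e_{2k+1-2j}.
\end{equation}
This proves (iii).

The polynomials $G_n^+$ and $G_n^-$ are the generating functions $\widetilde A$ and $\widetilde B$ of \cite{II}. (In the arXiv version of that paper, the odd case is misprinted with a plus sign in $a_j''-a_{j-1}''$ and with $2k+1-j$ in the mirror symmetry.) The eigenvectors of its auxiliary operator $\mathcal Q=-\epsilon(2iJ_2R_y+\eta R_y+\frac12)$ also follow at once from \eqref{J2Y}: they are $Y_n^+-iY_n^-$ and, for $n\geqslant1$, $\kappa_n^-Y_n^++i\kappa_n^+Y_n^-$.

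\subsection{The fully isotropic case}
Let $\mu_x=\mu_y=\mu$. We assume $\mu\neq0$; the case $\mu=0$ is obtained as a limit. For $n=2k$, the middle term of \eqref{rec} disappears. The odd coefficients vanish, and $a_{2r+2}/a_{2r}=(k-r)(\mu+r)/[(r+1)(k+\mu-r-1)]$. Therefore
\begin{equation}\label{isoeven}
G_{2k}^+(z)=\hyp{-k,\ \mu}{1-k-\mu}{z^2},
\end{equation}
which is a multiple of the Jacobi polynomial $P_k^{(-k-\mu,\,2\mu-1)}(1-2z^2)$.

Now let $n=2k+1$ and $G=G_n^+=\sum_jg_jz^j$. Exchanging $\mu_x$ and $\mu_y$ changes the sign of $\xi$ and so multiplies \eqref{aj} by $(-1)^j$. Hence $G_n^-(z)=G(-z)$, and \eqref{J2Y} reads
\[
\Big(n-2\theta+2\mu\,\frac{1-z}{1+z}\Big)G(z)=(n+2\mu)\,G(-z).
\]
After multiplication by $1+z$, the coefficient of $z^j$ gives
\begin{equation}\label{two}
j\,g_j=(n+1-j)\,g_{j-1}\quad(j\text{ even}),\qquad(n-j+2\mu)\,g_j=(j-1+2\mu)\,g_{j-1}\quad(j\text{ odd}).
\end{equation}
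Since $g_0=1$, we obtain
\begin{equation}\label{isoodd}
G_{2k+1}^+(z)=\hyp{-k,\ \mu}{-k-\mu}{z^2}+\frac{\mu z}{k+\mu}\,\hyp{-k,\ \mu+1}{1-k-\mu}{z^2}.
\end{equation}
The little $-1$ Jacobi polynomials \cite{Little} are the polynomial eigenfunctions of
\[
\Omega=2(1-z)\pd_zR+(\alpha+\beta+1-\alpha/z)(1-R),\qquad Rf(z)=f(-z).
\]
This operator sends $z^j$ to $2j(z^{j-1}-z^j)$ for even $j$, and to $2(j+\alpha+\beta+1)z^j-2(j+\alpha)z^{j-1}$ for odd $j$. With $\alpha=-n-2\mu$ and $\beta=4\mu-1$, the equation $\Omega G=4\mu G$ is therefore exactly \eqref{two}. This proves (iv).

\section{The action of $J_3$ in the $J_2$ eigenbasis}
\subsection{Matrix elements}
Multiplication by $X$ commutes with both reflections, so $[L,X]=X'=-4\sin2\phi$. Multiplication by $X'$ anticommutes with both, so $\{1-R_x,X'\}=\{1-R_y,X'\}=2X'$. Hence
\begin{align*}
[L^2,X]=\{L,X'\}&=X''+2X'\pd_\phi+2X'(\mu_y\cot\phi-\mu_x\tan\phi)\\
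&=-4\big((1+\zeta)X+2\sin2\phi\,\pd_\phi-2\xi\big).
\end{align*}
Since $L^2=-4J_2^2$, comparison with \eqref{J3} shows that on $V_N$
\begin{equation}\label{key}
4J_3=\E X-[J_2^2,X].
\end{equation}
So each matrix element of $J_3$ between eigenvectors of $J_2^2$ is a known multiple of the matrix element of $X$.

For Jacobi parameters $(\alpha,\beta)$ and $h=2k+\alpha+\beta$, the monic recurrence relation \cite[Section 9.8]{KLS} reads, in the variable $X$,
\[
Xp_k=p_{k+1}+\frac{2(\beta^2-\alpha^2)}{h(h+2)}\,p_k+\frac{\big(h^2-(\alpha+\beta)^2\big)\big(h^2-(\alpha-\beta)^2\big)}{h^2(h^2-1)}\,p_{k-1}.
\]
For $Y_n^\pm$ one has $\alpha=\mu_y\mp\frac12$ and $\beta=\mu_x\mp\frac\epsilon2$. Thus $h=n+\zeta-1$, $\alpha+\epsilon\beta=\eta\mp1$ and $\alpha-\epsilon\beta=\bar\eta$. It follows that $XY_n^\pm=Y_{n+2}^\pm+b_n^\pm Y_n^\pm+u_n^\pm Y_{n-2}^\pm$, with
\[
b_n^\pm=\frac{2\bar\eta(\pm1-\eta)}{(n+\zeta)^2-1},\qquad
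u_n^\pm=\frac{\big((n+\zeta-1)^2-\bar\eta^2\big)\,\kappa_n^\pm\kappa_{n-2}^\mp}{(n+\zeta-2)(n+\zeta-1)^2(n+\zeta)} .
\]
At the lowest levels, common factors are cancelled as usual, so that
\[
b_0^+=\frac{2\xi}{\zeta+1},\qquad b_1^\pm=\frac{2(\xi\pm1)}{\zeta+2},\qquad u_2^+=\frac{4(1+2\mu_x)(1+2\mu_y)}{(\zeta+1)^2(\zeta+2)},
\]
and we put $b_0^-=u_0^\pm=u_1^\pm=u_2^-=0$. Note that $u_n^+>0$ for $n\geqslant2$.

Now $J_2^2Y_n^\pm=\lambda_n^2Y_n^\pm$ and $\lambda_{n+2}^2-\lambda_n^2=n+\zeta+1$. The identity \eqref{key} therefore gives
\begin{equation}\label{J3Y}
4J_3Y_n^\pm=(N-n)\,Y_{n+2}^\pm+\E\,b_n^\pm\,Y_n^\pm+(N+n+2\zeta)\,u_n^\pm\,Y_{n-2}^\pm .
\end{equation}
Put $\tau_n=\rho_{n-2}/\rho_n$ for $n\geqslant2$, so that $u_n^-=\tau_n^2u_n^+$. Passing to the eigenvectors \eqref{Psi}, we obtain
\begin{equation}\label{J3Psi}
\begin{aligned}
8J_3\Psi_n^\pm={}&(N-n)\big[(1+\tau_{n+2})\Psi_{n+2}^\pm+(1-\tau_{n+2})\Psi_{n+2}^\mp\big]\\
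&+\E\big[(b_n^++b_n^-)\Psi_n^\pm+(b_n^+-b_n^-)\Psi_n^\mp\big]\\
&+(N+n+2\zeta)\,u_n^+\big[(1+\tau_n)\Psi_{n-2}^\pm+(1-\tau_n)\Psi_{n-2}^\mp\big],
\end{aligned}
\end{equation}
where the last line is absent for $n<2$.

These are the matrices of \cite[Section 6]{II}. The free parameters found there correspond to rescaling each pair $\Psi_n^\pm$ by a constant. The irrational entries denoted there by $N^+_{k-1\,k}$ (even case) and $E_k$ (odd case) equal $(1-\tau_n)/(1+\tau_n)$ at $n=2k$ and $n=2k+3$ respectively. The formula \eqref{J3Psi} also covers $\mu_x=\mu_y$ with $N$ odd, which is left aside in \cite{II}.

\subsection{Consequences of the defining relations}
It remains to show that there is no other solution. Let $Z$ be an operator on $V_N$ that can replace $J_3$ in the relations of $sd(2)$, with $J_2,R_x,R_y,\mathcal H$ unchanged. Then $Z$ commutes with $R_y$, and eliminating $J_1$ from \eqref{sd2} gives
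\begin{equation}\label{Z}
[J_2,[J_2,Z]]=Z(1+\eta R_y)+\tfrac12\E\bar\eta R_y,\qquad[Z,[Z,J_2]]=J_2 .
\end{equation}
In the basis $(Y_n^+,\rho_nY_n^-)$ of the level $n$, we have $R_y=\mathrm{diag}(1,-1)$ and $J_2=\lambda_n\sigma_1$, where $\sigma_1$ exchanges the two vectors. The block of $Z-J_3$ between the levels $n$ and $n'$ is thus a matrix $\mathrm{diag}(d_+,d_-)$. The first relation in \eqref{Z} gives
\begin{equation}\label{lin}
(\lambda_n^2+\lambda_{n'}^2-1\mp\eta)\,d_\pm=2\lambda_n\lambda_{n'}\,d_\mp .
\end{equation}
For $n,n'\geqslant1$, this system is non-zero and, by \eqref{kappa}, has determinant
\[
\tfrac1{16}\big((n-n')^2-4\big)\big((n+n'+2\zeta)^2-4\big).
\]
Since $\zeta>-1$, the last factor vanishes only for $n=n'=1$ and $\zeta=0$. If one level is $0$ and the other is $n$, only $d_+$ is present, and \eqref{lin} reads $(n-2)(n+2+2\zeta)\,d_+=0$. In all cases, $Z$ is block tridiagonal.

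Suppose now that $N$ is even or $\zeta\neq0$. Then $Z$ and $J_3$ have the same diagonal blocks. For $|n-n'|=2$, the solutions of \eqref{lin} form a line, which contains the non-zero block of $J_3$. So the two blocks of $Z$ joining the levels $n-2$ and $n$ are multiples $c_n$ and $c_n'$ of those of $J_3$. By \eqref{J3Y}, the latter are both positive multiples of $T=\mathrm{diag}(1,\tau_n)$.

Subtract the second relation in \eqref{Z} for $J_3$ from that for $Z$, and take the diagonal block at a level $n\geqslant2$. This gives
\[
(c_{n+2}c_{n+2}'-1)\,\Theta_n'+(c_nc_n'-1)\,\Theta_n=0,
\]
where $\Theta_n'$ and $\Theta_n$ collect the terms of $[J_3,[J_3,J_2]]$ that pass through the levels $n+2$ and $n-2$. The first summand is absent for $n=N$, and $\Theta_n$ is a positive multiple of
\[
\lambda_n\{T^2,\sigma_1\}-2\lambda_{n-2}\,T\sigma_1T=\big(\lambda_n(1+\tau_n^2)-2\tau_n\lambda_{n-2}\big)\,\sigma_1 .
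\]
This is non-zero because $\lambda_n>\lambda_{n-2}\geqslant0$. Descending from $n=N$, we find $c_nc_n'=1$ for all $n$. Hence $Z$ is obtained from $J_3$ by rescaling the levels.

If $N$ is odd and $\zeta=0$, then $\bar\eta=0$ and $Z=-J_3$ also solves \eqref{Z}. It is not a rescaling of $J_3$, since $b_1^+$ and $b_1^-$ do not both vanish. The exception in (v) is therefore necessary, and the theorem is proved.

\section{Conclusion}
We have realized the representations $V_N$ of $sd(2)$ on trigonometric polynomials. The circular basis is the Fourier basis, and the eigenbasis of $J_2$ is built from Jacobi polynomials. The Jacobi differential equation accounts for the Heun and para-Krawtchouk polynomials, and the Jacobi recurrence relation accounts for the matrix of $J_3$. It would be of interest to see whether the identity \eqref{key} leads to a similar simplification for the Dunkl oscillator in three dimensions.

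\end{document}
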